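# The middle third of the periods: explicit bases for cusp forms of every level and character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukuhara found a set of periods that forms a basis of the dual of $S_k(\mathrm{SL}_2(\mathbb Z))$. We give such a basis for $S_k(\Gamma_0(N),\chi)$, for every level $N$, every character $\chi$ and every weight $k\ge4$. It is selected by a congruence rule, with no linear algebra, and it is an integral basis away from $6N(k-2)!$. The starting point is that, for every finite-index subgroup, the cuspidal modular symbols are generated by the middle third of the critical range. In level one we also remove the matrix inversion from Fukuhara's formula for the Hecke operators.

## 1. Introduction

Throughout, $k\ge4$ and
$$w=k-2,\qquad k-1=3m+\delta,\qquad \delta\in\{0,1,2\}.$$
An index $n$ is *interior* if $0<n<w$, and *middle* if $m\le n\le w-m$. The periods of weight $k$ cusp forms are the functionals
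$$r_n(g):f\longmapsto\int_0^{i\infty}(f|_kg)(z)\,z^n\,dz\qquad(g\in \mathrm{SL}_2(\mathbb Z),\ 0\le n\le w).$$
We write $r_n=r_n(1)$. The number $r_n(f)$ is an elementary multiple of $L(f,n+1)$.

### 1.1. Previous results

Fukuhara [F, Theorem 2.2] proved that the periods $r_{4i\pm1}$, $1\le i\le\dim S_k$, form a basis of $S_k^*$ in level one. He deduced a formula $\mathbf S_1^{-1}\mathbf S_2$ for the Hecke matrices, where the entries of $\mathbf S_1,\mathbf S_2$ are given by Bernoulli numbers and divisor sums [F, Theorem 2.9].

In level one, Hirose, Sato and Tasaka [HST] found a basis made of products of Eisenstein series, which corresponds by Rankin's method to the most central odd periods. Ni, Song, Su, Xue and Yin [NSSXY] showed that roughly the middle half of the periods of either parity span. Lam [L] then proved that any $\dim S_k$ periods with $n<w/2$ form a basis, with $n=w/2$ also allowed when $4\mid k$. See also Wang [W]. This settles level one over $\mathbb C$.

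In higher level, Fukuhara and Yang [FY] treated $\Gamma_0(2)$. The strongest results I know are Wang's [W], for even $k$:

- If $N>1$ and $X_0(N)$ has genus zero, any $\dim S_k(\Gamma_0(N))$ of the $r_n$ form a basis, provided there are that many.
- Explicit bases exist in some further cases where suitable quotient curves have genus zero, such as $N=27$.
- For general $N$ there are rank estimates and finite spanning families.

The main result below, Theorem B, gives a basis with no restriction on the level, the genus or the character.

### 1.2. Spanning for all groups

**Theorem A.** *Let $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$ be any subgroup of finite index. Over any commutative ring, every cuspidal modular symbol of weight $k$ for $\Gamma$ is a linear combination of Manin symbols with middle index.*

*In particular, $f\in S_k(\Gamma)$ vanishes if $\operatorname{Re}r_n(g)(f)=0$ for all $g$ and all middle $n$. For every $k\geq 4$, this last statement fails for $\Gamma(4)$ if $m$ is replaced by $m+1$.*

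### 1.3. A basis in every level

Let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^k$. On $S_k(N,\chi)=S_k(\Gamma_0(N),\chi)$, the period $r_n(g)$ depends only on the bottom row $(c,d)$ of $g$ modulo $N$. We denote it by $r_n(c,d)$. The usual even ($\sigma=+1$) and odd ($\sigma=-1$) periods are
$$r_n^\sigma(c,d)=\tfrac12\bigl(r_n(c,d)+\sigma(-1)^nr_n(-c,d)\bigr).$$
Thus $r^\sigma_n(0,1)=r_n$ when $(-1)^n=\sigma$. For units $t$ modulo $N$ there are the symmetries
$$r_n^\sigma(tc,td)=\chi(t)r_n^\sigma(c,d),\quad r_n^\sigma(-c,d)=\sigma(-1)^nr_n^\sigma(c,d),\quad r_{w-n}^\sigma(d,c)=-\sigma r_n^\sigma(c,d).\tag{1}$$
They divide the labels $(c,d,n)$ into *classes*. A class is *null* if some chain of symmetries returns to its starting label with a factor other than $1$.

For $N\ge2$ we define the following data. They depend on $k$ only modulo $6$.

**Step 1.** List the coprime pairs $0\le c\le d$ by increasing $c+d$, and attach to each the triple $(c,d,-c-d)$. Keep a pair unless its triple is congruent modulo $N$ to a unit multiple of a permutation of an earlier triple. This leaves
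$$(c_0,d_0)=(0,1),\ (c_1,d_1),\ \dots,\ (c_h,d_h).$$
Let $H_i\subset\mathfrak S_3$ be the group of permutations $s$ that multiply the $i$th triple by a unit $t_s$ modulo $N$. If $H_i$ is generated by the transposition fixing the second entry, interchange $c_i$ and $d_i$.

**Step 2.** Choose $g_i\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c_i,d_i)$, taking $g_0=1$. Let $a_i$ be the cusp $g_i(1)$, and put $D=\gcd(c_i+d_i,N)$. Set $\nu_i=1$ if both conditions below hold, and $\nu_i=0$ otherwise.

- The cusp $a_i$ is not $\Gamma_0(N)$-equivalent to any of $\infty,\pm a_0,\dots,\pm a_{i-1}$.
- Every unit $t\equiv1\pmod{N/D}$ satisfies
$$t\equiv1\ (\mathrm{mod}\ D)\Rightarrow\chi(t)=1,\qquad t\equiv-1\ (\mathrm{mod}\ D)\Rightarrow\chi(t)=(-1)^m\sigma.\tag{2}$$

In particular $\nu_0=1$ exactly when $\sigma=(-1)^m$. Put $\mu=m-\nu_0$.

**Step 3.** For $i\ge1$ put $\kappa=\delta+\nu_i$ and define $\ell_i$ by the table. In the second and third rows, $s$ is a generator of $H_i$.

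| order of $H_i$ | $\ell_i$ |
|---|---|
| 1 | $\kappa$ |
| 2 | $\lceil\kappa/2\rceil$ if $\chi(t_s)=(-1)^{m+\nu_i+1}\sigma$; otherwise $\lfloor\kappa/2\rfloor$ |
| 3 | $1$ if $\delta=1$ and $\chi(t_s)=1$, or if $\delta=2$ and $\chi(t_s)\ne1$; otherwise $0$ |
| 6 | $1$ if $\delta=1$ and $\sigma=(-1)^{m+1}$; otherwise $0$ |

**Theorem B.** *Let $N\ge2$. Assume $k\ge4$ if $\sigma=+1$, and $k\ge7$ if $\sigma=-1$. Take one period $r_n^\sigma(c,d)$ from each non-null class with middle index, omitting the classes of*
$$\begin{aligned}&r_n^\sigma(0,1),&&(-1)^n=\sigma,\quad 2\mu-1\le n\le w-m,\\ &r_n^\sigma(c_i,d_i),&&1\le i\le h,\quad m\le n<m+\ell_i.\end{aligned}\tag{3}$$

*(a) The resulting set $\mathcal B$ is a basis of $S_k(N,\chi)^*$.*

*(b) Every interior period $r^\sigma_n(c,d)$ is a linear combination of $\mathcal B$ with coefficients in $\mathcal O=\mathbb Z[\chi,1/(6N\,w!)]$.*

*(c) The set $\mathcal B$ contains $b=\lfloor(\mu-1)/2\rfloor$ classes with $(c,d)=(0,1)$. Part (a) remains true if they are replaced by any $b$ of the periods $r_n$ with $m\le n<w$ and $(-1)^n=\sigma$. At the same time, for each $i$ with $H_i=1$, one may omit any $\ell_i$ middle indices in (3) instead of the first $\ell_i$.*

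The Petersson duals of $\mathcal B$ form a basis of $S_k(N,\chi)$, as in [F, Theorem 2.3].

**Examples.** If $N$ is prime, $k\equiv4\pmod 6$ and $\sigma=+1$, the list (3) is empty. The middle periods then satisfy no relations besides (1).

For $N=11$, $k=6$, $\chi=1$ and $\sigma=+1$, the pairs are $(0,1),(1,1),(1,2)$, with $\ell_1=1$ and $\ell_2=2$. The basis is $r_3^+(1,2)$, $r_1^+(1,3)$, $r_2^+(1,3)$, $r_3^+(1,3)$.

Level one is treated in Theorem C (§6). It gives an integral basis and closed formulas, with no matrix inversion, for all odd periods and for the Hecke matrices. We do not treat weights $2$ and $3$, and we do not classify all bases when $N>1$.

## 2. Modular symbols and the proof of Theorem A

Let $G=\mathrm{GL}_2(\mathbb Z)$, $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\epsilon=\operatorname{diag}(-1,1)$. Let $V$ be the module of binary forms $P(X,Y)$ of degree $w$ over a commutative ring $R$. The action is $(gP)(v)=P(g^{-1}v)$, and we write $P(z)=P(z,1)$.

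For a cusp $a=p/q$ in lowest terms, let $V_a^j$ consist of the forms divisible by $(qX-pY)^j$. Then $gV_a^j=V_{ga}^j$, and $V_\infty^j$ consists of the $P(z)$ of degree at most $w-j$.

Let $\Gamma\subset G$ have finite index and let $\psi:\Gamma\to R^\times$ be a character. A subscript $\psi$ denotes the quotient by all elements $\gamma x-\psi(\gamma)x$. Let $\Delta$ be the divisor group of $\mathbb P^1(\mathbb Q)$, let $\Delta_0$ be its degree zero part, and write $\{a,b\}=(b)-(a)$. The modular, boundary and cuspidal symbols are
$$\mathbb M=(\Delta_0\otimes V)_\psi,\qquad \mathbb B=(\Delta\otimes V)_\psi,\qquad\mathbb S=\ker(\mathbb M\to\mathbb B).$$

The Manin symbols are $[g,n]=\{g0,g\infty\}\otimes g(X^nY^{w-n})$. Let $\mathbb M^{\rm mid}$ be the span of those with $n$ middle. The Farey edges and triangles are the $G$-translates of $(0,\infty)$ and $(0,1,\infty)$. So $\mathbb M^{\rm mid}$ is the sum of the submodules $\{a,b\}\otimes(V_a^m\cap V_b^m)$ over all Farey edges $(a,b)$.

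We use the Eichler–Shimura theorem in Shokurov's form [M, Theorem 3].

**(ES)** *Let $R=\mathbb C$, $\Gamma\subset\mathrm{SL}_2(\mathbb Z)$ and $\psi=1$. Every linear functional on $\mathbb S$ is given by*
$$\{a,b\}\otimes P\longmapsto\int_a^bf_1(z)P(z)\,dz+\int_a^b\overline{f_2(z)}P(\bar z)\,d\bar z$$
*for a unique pair $f_1,f_2\in S_k(\Gamma)$.*

**Lemma 1.** *For a Farey triangle $(a,b,c)$, the map $V\to V/V_a^m\oplus V/V_b^m\oplus V/V_c^m$ is onto.*

*Proof.* We may take the triangle $(0,1,\infty)$. The class at $\infty$ prescribes the coefficients of degree greater than $w-m$. The monic polynomials $z^m$ and $(z-1)^m$ are comaximal in $R[z]$, so the classes at $0$ and $1$ can be adjusted arbitrarily by adding a polynomial of degree less than $2m$. This does not affect the class at $\infty$, because $2m-1\le w-m$. ∎

**Proposition 2.** *For all $R,\Gamma,\psi$ we have $\mathbb S\subset\mathbb M^{\rm mid}$.*

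*Proof.* We show that the projection $\mathbb M\to\mathbb M/\mathbb M^{\rm mid}$ factors through $\mathbb B$.

Let $x$ be a cusp, $Q\in V$, and $(a,b)$ a Farey edge. By Lemma 1, write $Q=Q_a+Q_b$ with $Q_a\in V_a^m$ and $Q_b\in V_b^m$. Put
$$\Lambda_{ab}(x,Q)=\{a,x\}\otimes Q_a+\{b,x\}\otimes Q_b\ \in\ \mathbb M/\mathbb M^{\rm mid}.$$
Another decomposition changes this by an element of $\{a,b\}\otimes(V_a^m\cap V_b^m)$. So it is well defined and linear in $Q$.

Let $(a,b,c)$ be a Farey triangle. By Lemma 1 there is $Q'\in V_b^m\cap V_c^m$ with $Q-Q'\in V_a^m$. Using the decomposition $Q=(Q-Q')+Q'$ for both edges at $a$, we get
$$\Lambda_{ab}(x,Q)-\Lambda_{ac}(x,Q)=\{b,c\}\otimes Q'=0.$$
Any two Farey edges are joined by a chain of triangles, so $\Lambda=\Lambda_{ab}$ does not depend on the edge. Therefore
$$\Lambda(\gamma x,\gamma Q)=\Lambda_{\gamma a,\gamma b}(\gamma x,\gamma Q)=\psi(\gamma)\Lambda(x,Q)\qquad(\gamma\in\Gamma),$$
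and $\Lambda$ defines a map on $\mathbb B$. Finally $\Lambda(y,Q)-\Lambda(x,Q)=\{x,y\}\otimes Q$, which is the required factorization. ∎

*Proof of Theorem A.* The first assertion is Proposition 2. The second follows from (ES) with $f_1=f_2=f$.

For $\Gamma(4)$, the real dimension of $S_k$ is $2(2k-5)=12m+4\delta-6$, and there are $12$ orbits of unoriented Farey edges. The range $m+1\le n\le w-m-1$ thus imposes at most $12\max(0,m+\delta-2)$ real conditions. Since $\delta\le2$, this is less than the dimension. ∎

## 3. The relations among middle symbols

From now on, $R$ is $\mathcal O$ or $\mathbb C$, and
$$\Gamma=\left\{\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in G:N\mid c\right\},\qquad\psi(\gamma)=\chi(d)\,\sigma^{(1-\det\gamma)/2}.$$

**Lemma 3.** *Let $N\geq1$. All interior Manin symbols are cuspidal, so $\mathbb S=\mathbb M^{\rm mid}$. For $R=\mathbb C$ there is an isomorphism $\mathbb S\cong S_k(N,\chi)^*$ that sends $[g,n]$ to $r_n^\sigma(c,d)$, for $n$ interior and $g\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$.*

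*Proof.* As $N$ and $w!$ are units, every polynomial of degree less than $w$ has the form $P(z+N)-P(z)$ with $P\in V$. Also $gU^Ng^{-1}\in\ker\psi$ for all $g\in G$. So $(a)\otimes V_a^1$ vanishes in $\mathbb B$ for every cusp $a$. With Proposition 2, this proves the first assertion.

Let $\Phi_f(\{a,b\}\otimes P)=\int_a^bfP\,dz$. Apply (ES) to $\Gamma_1(N)$ and substitute $z\mapsto-\bar z$ in the second integral. It follows that each functional on the cuspidal symbols of $\Gamma_1(N)$ is uniquely of the form $\Phi_f+\Phi_{f'}\circ\epsilon$, with $f,f'\in S_k(\Gamma_1(N))$.

The dual of $\mathbb S$ is the $\psi$-eigenspace of the finite group $\Gamma/\Gamma_1(N)$ on these functionals. It consists of the $\frac12(\Phi_f+\sigma\Phi_f\circ\epsilon)$ with $f\in S_k(N,\chi)$. The value of this functional on $[g,n]$ is $r_n^\sigma(c,d)(f)$. ∎

Let $C_j$ be the group of oriented $j$-chains of the Farey triangulation, and put $\mathcal C_j=(C_j\otimes V)_\psi$. The triangulation is contractible, which gives Manin's exact sequence
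$$\mathcal C_2\xrightarrow{\ \partial\ }\mathcal C_1\longrightarrow\mathbb M\longrightarrow0.$$

The stabilizer in $G$ of the unoriented edge $(0,\infty)$ has order $8$, and is generated by $\epsilon$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $\mathcal C_1$ is generated by the labels $(c,d,n)$, subject exactly to the relations (1). The factor of a closed chain of symmetries is a fourth root of unity, and $2\in R^\times$. Hence $\mathcal C_1$ is free, with one generator for each non-null class.

Stabilizers of edges and triangles have order dividing $24$, which is a unit. So the map $x\mapsto\sum_{\gamma\in\Gamma}\psi(\gamma)^{-1}\gamma x$ identifies $\mathcal C_1$ and $\mathcal C_2$ with modules of equivariant infinite chains. Orient all triangles counterclockwise and put
$$\gamma*P=\det(\gamma)\,\psi(\gamma)^{-1}\gamma P.$$
We obtain the following description.

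- $\mathcal C_1$ consists of the families $(Q_e)$ in $V$, indexed by oriented edges, that change sign when $e$ is reversed and satisfy $Q_{\gamma e}=\psi(\gamma)^{-1}\gamma Q_e$.
- $\mathcal C_2$ consists of the families $(P_\tau)$ in $V$, indexed by triangles, that satisfy $P_{\gamma\tau}=\gamma*P_\tau$.
- $(\partial P)_e=P_\tau-P_{\tau'}$, where $\tau$ and $\tau'$ lie to the left and right of $e$.

The coefficient of $z^n$ in $g^{-1}Q_{g(0,\infty)}$ is identically zero if the class of $[g,n]$ is null. Otherwise it is a unit multiple of the coordinate of $Q$ at that class.

Let $\mathcal C_1^{\rm mid}$ be the span of the middle classes. It consists of the families with $Q_{(a,b)}\in V_a^m\cap V_b^m$ on every edge. Put $K=\partial^{-1}(\mathcal C_1^{\rm mid})$. By Lemma 3,
$$\mathbb S=\mathcal C_1^{\rm mid}/\partial K.\tag{4}$$

Call a cusp $a$ *active* if its stabilizer $\Gamma_a$ acts trivially, through $*$, on the rank one module $V_a^{m-1}/V_a^m$.

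**Lemma 4.** *Let $P\in\mathcal C_2$, and suppose that $(\partial P)_e\in V_a^m$ for all edges $e$ at $a$. Then the class of $P_\tau$ modulo $V_a^m$ is the same for all triangles $\tau$ at $a$. It lies in $V_a^{m-1}/V_a^m$, and it is zero unless $a$ is active.*

*Proof.* The values of $P$ on consecutive triangles at $a$ differ by an element of $V_a^m$. This proves the first claim, and shows that the common class is $\Gamma_a$-invariant.

Write $a=g\infty$ and $F=g^{-1}P_\tau$. Invariance under $gU^Ng^{-1}$ gives $\deg(F(z+N)-F(z))\le w-m$. Hence $\deg F\le w-m+1$, that is, $P_\tau\in V_a^{m-1}$. The last claim follows from invariance, since $R$ is a domain. ∎

**Lemma 5.** *A cusp $p/q$ is active if and only if, with $D=\gcd(q,N)$, condition (2) holds for all units $t\equiv1\pmod{N/D}$.*

*Proof.* Choose $g\in \mathrm{SL}_2(\mathbb Z)$ with first column $(p,q)^{\mathsf T}$, and let $(q,d)$ be its bottom row. The element $-1$ acts trivially through $*$. Up to sign, the stabilizer consists of those matrices
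$$\gamma=g\begin{pmatrix}1&x\\0&\eta\end{pmatrix}g^{-1}\qquad(x\in\mathbb Z,\ \eta=\pm1)$$
that lie in $\Gamma$. Such a $\gamma$ acts on $V_a^{m-1}/V_a^m$ by $\eta^m\psi(\gamma)^{-1}$.

The matrix $\gamma$ lies in $\Gamma$ and has lower right entry $t$ modulo $N$ exactly when $(q,xq+\eta d)\equiv t(q,d)\pmod N$. This is solvable for $x$ exactly when $t\equiv1\pmod{N/D}$ and $t\equiv\eta\pmod D$. The requirement $\psi(\gamma)=\eta^m$ is then (2). ∎

## 4. Proof of Theorem B(a) and (b)

We filter $K$ by adding one orbit of triangles at a time. Pollack and Stevens [PS, §2] grow a fundamental domain in this way to present $\Delta_0$ as a $\Gamma_0(N)$-module. Here the restriction to middle indices makes every step after the first have rank at most three.

### The triangles

Put $\tau_i=g_i(0,1,\infty)$ and $e_i=g_i(0,\infty)$. The stabilizer of $\tau_0$ in $G$ is $\{\pm1\}\times\mathfrak S_3$, where $\mathfrak S_3$ permutes
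$$v_1=(1,0)^{\mathsf T},\qquad v_2=(0,1)^{\mathsf T},\qquad v_3=(-1,-1)^{\mathsf T}.$$
These vectors represent the cusps $\infty,0,1$.

The bottom row identifies $\Gamma\backslash G$ with $\mathbb P^1(\mathbb Z/N)$. The triple of $(c,d)$ lists the values of this row on $v_1,v_2,v_3$. Hence $\tau_0,\dots,\tau_h$ represent the $\Gamma$-orbits of triangles, and $\Gamma_{\tau_i}=\pm g_iH_ig_i^{-1}$. Moreover $\psi(g_isg_i^{-1})$ equals $\chi(t_s)$ for even $s$ and $\sigma\chi(t_s)$ for odd $s$.

For $i\ge1$, the other triangle on $e_i$ is $g_i\epsilon\tau_0$. Its triple is $(-c_i,d_i,c_i-d_i)$. Up to sign and order, this is the triple of a pair with sum $\max(c_i,d_i)<c_i+d_i$. Therefore:
$$\text{for }i\ge1,\text{ the other triangle on }e_i\text{ lies in }\Gamma\tau_j\text{ for some }j<i.\tag{5}$$

Call a vertex of $\tau_i$ *new* if it is not $\Gamma$-equivalent to a vertex of an earlier $\tau_j$. By (5), for $i\ge1$ only $a_i$ can be new. By induction, the vertices of the earlier triangles then represent the same orbits as $\infty,a_0,\dots,a_{i-1}$. Together with Lemma 5, this shows that $\nu_i=1$ exactly when $a_i$ is new and active.

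### The filtration

Let $K_i=\{P\in K:P_{\tau_j}=0\text{ for }j<i\}$, so that $K_0=K$ and $K_{h+1}=0$. Let $L_i$ consist of the forms $F\in V$ such that:

- $\gamma*F=F$ for all $\gamma\in\Gamma_{\tau_i}$;
- $F\in V_a^{m-1}$ at each new active vertex $a$ of $\tau_i$;
- $F\in V_a^m$ at each other vertex $a$ of $\tau_i$.

**Lemma 6.** *The map $P\mapsto P_{\tau_i}$ induces an isomorphism $K_i/K_{i+1}\cong L_i$.*

*Proof.* The image lies in $L_i$ by Lemma 4, and the kernel is $K_{i+1}$. It remains to extend a given $F\in L_i$.

We first define an equivariant family of classes $J_a\in V/V_a^m$. At a new active vertex $a$ of $\tau_i$, take the class of $F$, and transport it to the orbit of $a$ by $*$. On all other orbits take $0$. This is consistent by the definition of active. For $i=0$ we also use that $\infty$ is not equivalent to $0$, and that an element of $\Gamma_{\tau_0}$ interchanges $0$ and $1$.

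Put $P_{\tau_j}=0$ for $j<i$ and $P_{\tau_i}=F$. For $j>i$, use Lemma 1 to choose a form with class $J_a$ at each vertex $a$ of $\tau_j$, and let $P_{\tau_j}$ be its $*$-average over $\Gamma_{\tau_j}$. Extend $P$ equivariantly. Every $P_\tau$ then has class $J_a$ at each of its vertices $a$, so $P\in K_i$. ∎

For $P\in K$, let $\Theta_i(P)$ be the vector of coefficients of $z^n$ in $g_i^{-1}(\partial P)_{e_i}$, where $n$ runs over the indices listed for $(c_i,d_i)$ in (3). If $P\in K_i$ and $F=P_{\tau_i}$, then
$$\pm(\partial P)_{e_i}=\begin{cases}F(z+1)-F(z),&i=0,\\ F,&i\ge1.\end{cases}\tag{6}$$
The first case holds because the other triangle on $e_0$ is $U^{-1}\tau_0$. The second follows from (5). So $\Theta_i$ induces a map on $K_i/K_{i+1}=L_i$.

**Lemma 7.** *The map induced by $\Theta_i$ on $L_i$ is bijective.*

*Proof for $i=0$.* The group $\Gamma_{\tau_0}$ is generated by $-1$ and $z\mapsto1-z$. So invariance means $F(1-z)=-\sigma F(z)$. The conditions at $0$ and $1$ say that $u^\mu\mid F$, where $u=z(z-1)$.

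By Lemma 5, $\infty$ is active exactly when $(-1)^{w-m}=\sigma$. Since $(-1)^{\deg F}=-\sigma$, the condition at $\infty$ is in both cases equivalent to $\deg F\le w-m+1$.

Put $F_{2j-1}=u^j$ and $F_{2j}=u^j(z-\frac12)$, so that $F_n$ is monic of degree $n+1$. Then $L_0$ has the basis
$$\{F_n:\ (-1)^n=\sigma,\ 2\mu-1\le n\le w-m\}.$$
The hypothesis on $k$ gives $\mu\ge1$, so $2\le n+1\le w$. The polynomial $F_n(z+1)-F_n(z)$ has leading term $(n+1)z^n$. Hence the matrix of $\Theta_0$ is triangular with units on the diagonal.

*Proof for $i\ge1$.* Write $\nu=\nu_i$. The vanishing conditions say that
$$g_i^{-1}F=X^mY^m(X-Y)^{m-\nu}A,\tag{7}$$
where $A$ is a form of degree $w-3m+\nu=\kappa-1$ (and $A=0$ if $\kappa=0$). Up to an invertible triangular matrix, $\Theta_i(F)$ consists of the coefficients of $1,z,\dots,z^{\ell_i-1}$ in $A(z)$.

The group $\mathfrak S_3$ acts on $XY(X-Y)$ by the sign character. If $\nu=1$, then $H_i$ fixes $v_3$, since $a_i$ is the only new vertex. Invariance of $F$ therefore means that, for $s\in H_i$,
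$$sA=\chi(t_s)A\quad(s\text{ even}),\qquad sA=(-1)^{m+\nu+1}\sigma\chi(t_s)A\quad(s\text{ odd}).$$

If $H_i=1$, then $A$ is arbitrary and the claim is clear. If $H_i$ is generated by $v_1\leftrightarrow v_2$, then $A$ is palindromic or antipalindromic. It is freely determined by its first $\lceil\kappa/2\rceil$ or $\lfloor\kappa/2\rfloor$ coefficients respectively, as in the table.

In all other cases $\nu=0$ and $\kappa=\delta\le2$. For $\delta=0$ there is nothing to prove. For $\delta=1$, the form $A$ is a constant, and the table records exactly when it may be nonzero. For $\delta=2$, the form $A$ is linear. The interchange in Step 1 leaves three possibilities.

- $H_i$ is generated by $v_2\leftrightarrow v_3$. The eigenspaces are spanned by $2X-Y$ and by $Y$.
- $H_i$ has order $3$. No nonzero linear form is invariant. If $\chi(t_s)\ne1$, the eigenspace is spanned by $\omega X+Y$ for a primitive cube root of unity $\omega\in R$.
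- $H_i=\mathfrak S_3$. The $3$-cycles are commutators, so they have $t_s=1$, and $A=0$.

In each case the rank is $\ell_i$, and the generator, when there is one, has $A(0,1)=\pm1$.

For the last row of the table with $\delta=1$, note that when $H_i=\mathfrak S_3$ the three entries of the triple are congruent, so all $t_s$ equal $1$. ∎

By Lemmas 6 and 7, the map $\Theta=(\Theta_0,\dots,\Theta_h)$ on $K$ is block triangular with bijective diagonal blocks. So it is bijective.

Its surjectivity shows that the labels in (3) lie in distinct non-null middle classes. Its bijectivity then shows that $\mathcal C_1^{\rm mid}$ is the direct sum of $\partial K$ and the free module on the remaining classes. By (4), these remaining classes form an $R$-basis of $\mathbb S$. By Lemma 3, the choice $R=\mathbb C$ gives (a) and the choice $R=\mathcal O$ gives (b). ∎

## 5. Proof of Theorem B(c)

**Lemma 8.** *Let $b\geq0$. If $0\ne p\in\mathbb C[x]$ is divisible by $x^{2b+2}$, then $p(z+z^2)$ has more than $b$ nonzero terms of odd degree.*

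*Proof.* Let $E=\deg p$. The possible odd exponents are the $E-b-1$ numbers $2b+3,2b+5,\dots,2E-1$. Suppose at most $b$ of them occur. Then we can choose missing ones $n_{2b+2}<\dots<n_E$, and they satisfy $j\le n_j<2j$. The coefficient vector of $p$ is annihilated by the square matrix
$$\bigl([z^{n_j}](z+z^2)^i\bigr)_{2b+2\le i,j\le E}.$$

Its $(i,j)$ entry counts the paths from $(0,i)$ to $(n_j,0)$ with steps $(1,-1)$ and $(2,-1)$. The horizontal gap between two paths changes by at most one per step, so vertex-disjoint paths keep their order. By the Lindström–Gessel–Viennot lemma [GV], the determinant is the number of vertex-disjoint families joining $(0,j)$ to $(n_j,0)$ for all $j$.

One such family is $x_j(y)=\max(j-y,\,n_j-2y)$, $0\le y\le j$. So the determinant is positive, which contradicts $p\neq0$. ∎

Take $R=\mathbb C$. First suppose $H_i=1$. In (7), the middle coefficients are the $m-\nu+\kappa$ coefficients of $(z-1)^{m-\nu}A(z)$. A nonzero multiple of $(z-1)^{m-\nu}$ has more than $m-\nu$ terms, by a Vandermonde determinant. So any $\kappa=\ell_i$ of these coefficients determine $A$. Lemma 7, and with it part (a), therefore holds for any choice of the omitted indices.

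Now consider the imaginary axis. We have $(-1)^\mu=-\sigma$. The indices kept in $\mathcal B$ are $\mu+1,\mu+3,\dots$, up to at most $2\mu-2$, and there are $b$ of them. The replacement preserves the size of the set, so we need only prove independence.

By Lemma 3, a linear relation in the new set has the form $\partial P$ with $P\in\mathcal C_2$. Since the new indices are at least $m$, Lemma 4 still applies at the cusps equivalent to $0$. So $F=P_{\tau_0}$ is divisible by $u^\mu$ and satisfies $F(1-z)=-\sigma F(z)$. Also $F(z+1)-F(z)$ has at most $b$ terms.

If $\sigma=-1$, write $F=p(u)$. If $\sigma=+1$, write $F=\frac d{dz}p(u)$ with $p(0)=0$. In both cases $x^{2b+2}\mid p$, and $F(z+1)-F(z)$ is twice the odd part of $p(z+z^2)$, or the derivative of that. Lemma 8 gives $F=0$.

The relation therefore has no terms on the imaginary axis, and it is trivial by part (a). ∎

## 6. Level one: integrality and Hecke matrices without inversion

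Let $N=1$, let $w\ge10$ be even, and put $J=\lceil w/3\rceil$. Define
$$I^-=\{n\text{ odd}:w/2\le n\le2J-3\},\qquad I^+=\{n\text{ even}:w/2<n\le2J-2\}.$$
For a polynomial $P$, put $\langle P\rangle_n=[z^n]P+[z^{w-n}]P$ if $n>w/2$, and $\langle P\rangle_{w/2}=[z^{w/2}]P$. With $B_n(z)$ the Bernoulli polynomials, set
$$W_j=z^j\bigl((z+1)^j-(z-1)^j\bigr)+(-z)^j(z+1)^{w-2j},$$
$$\alpha_{q,j}=\frac1{2q}\sum_{e=j}^q\binom{2q}{2e}\binom ej4^{j-e}B_{2q-2e}(\tfrac12),\qquad Z_{2q-1}=z^{2q-1}-\sum_{j=J}^q\alpha_{q,j}W_j.$$
Let $\theta=6J$ if $3\mid w$, and $\theta=2J$ otherwise. Put
$$\lambda_{i,n}=\langle Z_i\rangle_n-\theta^{-1}\langle Z_i\rangle_{2J-1}\langle W_J\rangle_n.$$

For odd interior $n$ and $M\ge1$, put
$$\beta_{n,M}(z)=\sum_{ad=M,\ a>0}\Bigl(d^{\,w-n}\frac{B_{n+1}(az)}{n+1}+d^{\,n}\frac{B_{w-n+1}(az)}{w-n+1}\Bigr),$$
$$E_{n,M}(z)=\frac12\sum_{\substack{ad-bc=M\\abcd<0}}\operatorname{sgn}(ab)(az+b)^{w-n}(cz+d)^n+z^w\beta_{n,M}(1/z)-\beta_{n,M}(z).$$
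Up to a multiple of $z^w-1$, this is Fukuhara's polynomial $S^M_{w,n}(1,z)$. Its coefficients are given by Bernoulli numbers and divisor sums in [F, Theorem 2.9(2)].

**Theorem C.** *(a) For each sign, $\{r_n:n\in I^\pm\}$ is a basis of $S_k^*$. Every interior period of the same parity is a combination of it with coefficients in $\mathbb Z[1/w!]$.*

*(b) For odd $i$ with $w/2\le i<w$, we have $r_{w-i}=r_i=\sum_{n\in I^-}\lambda_{i,n}r_n$.*

*(c) The Hecke operator $T_M$ is given, for $n\in I^-$, by*
$$r_n\circ T_M=-\frac13\sum_{n'\in I^-}\Biggl(\ \sum_{\substack{w/2\le i<w\\ i\ \mathrm{odd}}}\bigl\langle E_{n,M}(z+1)\bigr\rangle_i\,\lambda_{i,n'}\Biggr)r_{n'}.$$

That these sets are bases over $\mathbb C$ is known from [HST, L, W]. Integrality does not hold for all the bases in [L, W]. For example, in weight $22$ the relation $W_7$ below gives $r_7=r_{13}=-\frac{41}7r_{11}$, so the basis $\{r_7\}$ degenerates modulo $41$.

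*Proof.* Define linear maps $\rho^\pm$ on $V$ by $\rho^\pm(z^n)=r_n$ if $(-1)^n=\pm1$, and $\rho^\pm(z^n)=0$ otherwise. The Eichler–Shimura relations are $r_{w-n}=(-1)^{n+1}r_n$ and
$$\rho^\pm\Bigl(P(z+1)-P(z)+(z+1)^wP\bigl(\tfrac z{z+1}\bigr)\Bigr)=0\qquad(P\in V).\tag{8}$$

**(a)** Let $J\le j\le w/2$, so that $w\le3j$. Taking $P=u^j$ in (8) gives $\rho^-(W_j)=0$. The exponents in $W_j$ lie between $j$ and $\max(2j-1,w-j)\le2j$. After reflection, the relation therefore involves only the odd $r_n$ with $w/2\le n\le2j-1$. The coefficient of $r_{2j-1}$ is
$$\langle W_j\rangle_{2j-1}=\begin{cases}2j,&w\le3j-2,\\(2j-1)+1=2j,&w=3j-1,\\3j+3j=6j,&w=3j.\end{cases}\tag{9}$$

For $J\le j<w/2$, take $P=u^j(2z-1)$. Then $\rho^+$ annihilates
$$z^j\bigl((z+1)^j(2z+1)-(z-1)^j(2z-1)\bigr)+(-z)^j(z-1)(z+1)^{w-2j-1}.$$
The exponents lie in $[j,2j]$, so after reflection only the even $r_n$ with $w/2<n\le2j$ occur. The coefficient of $r_{2j}$ is $2(2j+1)$. When $w=3j$, it arises as $(4j+3)-1$.

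All these leading coefficients are units in $\mathbb Z[1/w!]$. By induction on the index, the periods indexed by $I^\pm$ generate the interior periods of their parity over this ring. They span $S_k^*$ by Lemma 3.

Finally, $|I^\pm|=\dim S_k$. Both sides equal $1,0,1,1,1,1$ for $w=10,12,\dots,20$, and both increase by one when $w$ increases by $12$.

**(b)** Expand $B_{2q}(z)$ at $\frac12$ and use $(z-\frac12)^2=u+\frac14$. This gives Faulhaber's expansion $B_{2q}(z)/2q=\sum_{j=0}^q\alpha_{q,j}u^j$. Taking the difference of the values at $z+1$ and $z$ gives
$$z^{2q-1}=\sum_{j=1}^q\alpha_{q,j}\,z^j\bigl((z+1)^j-(z-1)^j\bigr).$$
Let $i=2q-1\ge w/2$. This identity shows that $\deg Z_i\le\max(2J-3,w-J)=w-J\le2J$. By definition $Z_i$ is also divisible by $z^J$. Hence
$$r_i=\rho^-(Z_i)=\sum_{n\in I^-}\langle Z_i\rangle_nr_n+\langle Z_i\rangle_{2J-1}r_{2J-1}.$$
Eliminating $r_{2J-1}$ by $\rho^-(W_J)=0$ and (9) proves (b).

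**(c)** We use two published results. For $g\in S_k$, let $p_g(z)$ be the even part of $\int_0^{i\infty}g(\zeta)(\zeta-z)^w\,d\zeta$.

- For odd interior $n$ there is $g_n\in S_k$ with $p_{T_Mg_n}\equiv E_{n,M}$ modulo $\mathbb Q\,(z^w-1)$ for all $M\geq1$. This is [KZ, Theorem 1′] for $M=1$ and [F, Theorem 2.8] in general.
- There is a constant $C$, depending only on $k$, such that $\rho^-(\overline{p_g}(z+1))(f)=C\,(f,g)$ for all $f,g\in S_k$. Here the bar conjugates coefficients and $(f,g)$ is the Petersson product. This is the parity-refined Haberland formula [PP, §3].

Write $P^*=z^wP(1/z)$. Since $\rho^-(P^*)=\rho^-(P)$, relation (8) becomes
$$\rho^-\bigl(P^*(z+1)\bigr)=-\rho^-\bigl(P(z+1)-P(z)\bigr).\tag{10}$$
Taking $P=1$ shows that multiples of $z^w-1$ may be ignored.

Next take $\beta=\beta_{n,1}$. We have $\beta(z+1)-\beta(z)=z^n+z^{w-n}$, and the odd part of $\beta(z+1)$ is $\frac12(z^n+z^{w-n})$. Since $E_{n,1}=\beta^*-\beta$, equation (10) gives
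$$\rho^-\bigl(E_{n,1}(z+1)\bigr)=-2r_n-r_n=-3r_n.$$
As $T_M$ is self-adjoint,
$$\rho^-\bigl(E_{n,M}(z+1)\bigr)(f)=C(f,T_Mg_n)=C(T_Mf,g_n)=-3\,r_n(T_Mf).$$
Expanding the left side in odd periods and applying (b) proves (c). ∎
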